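\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hs}{\overline{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[An energy proof for the thin-film equation]{An Energy Proof of Existence and Uniqueness\\ for Flat Solutions of the Thin-Film Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the thin-film equation $\partial_s h+\nabla\cdot(h\nabla\Delta h)=0$ in any dimension, with zero contact angle and with data whose square root is a small Lipschitz perturbation of a linear profile. D.~John proved that this problem has a unique weak solution in a scale invariant class, and that its level sets and its free boundary are analytic. His argument uses Gaussian bounds for a degenerate Green function, singular integrals on a space of homogeneous type, and Muckenhoupt weights. We prove the full theorem with weighted $L^2$ estimates alone. A factorized form of the transformed equation reduces the nonlinear analysis to a Banach algebra property, and one integration by parts identity supplies the elliptic regularity. Uniqueness follows from Gronwall's lemma, and it requires smallness of the Lipschitz norm only.
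\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
The subject of this note is the Cauchy problem for
\begin{equation}\label{tfe}\tag{tfe}
\partial_s h+\nabla\cdot(h\,\nabla\Delta h)=0 ,
\end{equation}
where $h=h(s,y)\ge0$ is the height of a viscous film over $y\in\R^n$. The equation degenerates on the boundary of the wetted region $P(h)=\{(s,y)\in(0,T)\times\R^n\mid h(s,y)>0\}$. We work near the stationary solution $(y_n)_+^2$, which has zero contact angle.

A continuous function $h_0\ge 0$ on $\R^n$ is called \emph{$\delta$-flat} if, on the set $\{h_0>0\}$, $\sqrt{h_0}$ is locally Lipschitz with $|\nabla\sqrt{h_0}-e_n|\le\delta$. A \emph{weak solution} with initial value $h_0$ is a function $0\le h\in C((0,T)\times\R^n)$ such that $h(s)\to h_0$ in $L^1_{loc}$ as $s\to0$, the flux $h\nabla\Delta h$ (set equal to zero outside $P(h)$) is locally integrable, and
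\begin{equation}\label{weak}
\int_0^T\!\!\int_{\R^n}h\,\partial_s\varphi+h\,\nabla\Delta h\cdot\nabla\varphi\,dy\,ds=0
\qquad\text{for all }\varphi\in C_c^\infty((0,T)\times\R^n).
\end{equation}

\subsection{The background}
Nonnegative weak solutions were first constructed by Bernis and Friedman \cite{BF90}. In general they are not unique \cite{BBD95}. For $n=1$, Giacomelli, Kn\"upfer and Otto \cite{GKO08} proved well-posedness near $(y_n)_+^2$ by means of a hierarchy of weighted $L^2$ norms. Such hierarchies also appear in \cite{G15,GI26}. These results ask for more than a Lipschitz bound on the data.

John \cite{J15} treated all dimensions under a mere flatness assumption. He followed the approach of Koch \cite{K99} to the porous medium equation (see also \cite{Ki16}) and the rough data framework of Koch and Lamm \cite{KL12,KL13}. Seis \cite{S18} adapted the method to self-similar droplets. To our knowledge, the known proofs at this level of regularity all pass through Gaussian kernel estimates and Calder\'on--Zygmund theory in a Carnot--Carath\'eodory geometry.

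Recently Taranets and Chugunova \cite{TC26} obtained uniqueness on the one-dimensional torus, under curvature conditions at the contact points, by comparing two solutions in $L^2$ at equal heights. Our uniqueness proof also compares solutions at equal heights, but with a different functional and under different hypotheses.

\subsection{Outline}
In section \ref{sec:trans} we take $z=x_n=\sqrt h$ as an independent variable. This turns \eqref{tfe} into
\begin{equation}\label{pe}\tag{pe}
\partial_tu+\cD\bigl(M(\nabla u)\,\nabla\,\cD\Phi(\nabla u)\bigr)=0,
\qquad \cD F=z^{-1}\nabla\cdot(z^2F)=z\nabla\cdot F+2F_n,
\end{equation}
on $H=\{z>0\}$, with explicit rational functions $M$ and $\Phi$. The linearization is $\partial_t+A^2$, where $A=\cD\nabla=z\Delta+2\partial_z$. Its length scale at time $t$ and height $z$ is
\[
\ell(t,z)=(t+z\sqrt t\,)^{1/2}.
\]

Section \ref{sec:lin} treats the linear equation. No kernel is needed, for the following reason. For Lipschitz data the nonlinear terms have size $\ell/t\le t^{-1/2}+\sqrt z\,t^{-3/4}$, which is integrable at $t=0$. So the basic energy inequality, localized by a polynomial weight around a point $x_0$, controls $u-u(0,x_0)$ up to times of order one. The higher energy inequalities then control as many derivatives as we like, and Sobolev's inequality returns the Lipschitz bound. Scaling covers all other times. Section \ref{sec:main} deals with \eqref{pe}, and four longer proofs are collected in section \ref{sec:proofs}.

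Several ingredients are borrowed. The change of variables is the one in \cite{J15}, where it is also noted that the linearized operator is a square; compare \cite{MS15}. The use of scale invariant local norms follows \cite{KL12,J15}. Our Sobolev scale is a multidimensional analogue of those in \cite{GKO08,G15}, made uniformly local in the spirit of Kato \cite{Ka75}. Fourier--Laguerre expansions are classical on the Heisenberg group \cite{T93}. Analyticity comes from Angenent's parameter trick \cite{A90}, as in \cite{KL12,J15}. No estimate from these papers is used. We rely only on textbook analysis and on the basic properties of Laguerre polynomials.

To state the result we recall John's seminorm. For $(s,y)\in P(h)$ put $R=s^{1/4}$ and $z=\sqrt{h(s,y)}$. Then
\[
[\sqrt h\,]_{X_p^1}=\sup_{(s,y)\in P(h)}\ \sum_{(j,l,\alpha)}R^{4l+|\alpha|-1}(R+\sqrt z)^{|\alpha|-2j-1}\,
|Q(s,y)|^{-\frac1p}\,\bigl\|\sqrt h^{\,j}\partial_s^l\partial_y^\alpha\sqrt h\bigr\|_{L^p(Q(s,y))},
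\]
where $(j,l,|\alpha|)$ runs through $(0,1,0)$, $(0,0,2)$, $(1,0,3)$ and $(2,0,4)$. The cylinder $Q(s,y)$ consists of the points $(\sigma,\eta)\in P(h)$ with $s/2<\sigma\le s$ whose position lies in an intrinsic ball around the position of $(s,y)$. All that matters about this ball is that it lies between two concentric Euclidean balls with radii comparable to $R(R+\sqrt z)\sim\ell(s,z)$. In \cite{J15} the position is taken both as $\eta$ and as $(\eta',\sqrt{h(\sigma,\eta)})$. Our proof covers either convention. We write $\la y\ra=(1+|y|^2)^{1/2}$.

\begin{thm}\label{main}
There are $\eps_0,\delta,c>0$, depending only on $n$ and satisfying $c\,\eps_0\le\delta$, with the following property. Let $0<T\le\infty$, $2\le p\le\infty$ and $0<\eps\le\eps_0$, and let $h_0\not\equiv0$ be $\eps$-flat.
\begin{enumerate}
\item[(i)] There is a weak solution $h^*$ of \eqref{tfe} with initial value $h_0$ and
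\[
\|\nabla\sqrt{h^*}-e_n\|_{L^\infty(P(h^*))}+[\sqrt{h^*}\,]_{X^1_p}\le c\,\eps .
\]
\item[(ii)] The level sets $\{h^*=\lambda\}$, $\lambda>0$, and the interface $\partial P(h^*)$ are analytic hypersurfaces of $(0,T)\times\R^n$.
\item[(iii)] Let $h$ be a weak solution with initial value $h_0$ and $\|\nabla\sqrt h-e_n\|_{L^\infty(P(h))}\le\delta$. Suppose that $[\sqrt h\,]_{X_p^1}<\infty$, or merely that
\begin{equation}\label{tempered}
\la y\ra^{-n-2}\bigl(|\partial_s\sqrt h|+|D^2\sqrt h|\bigr)\in L^2\bigl(P(h)\cap(J\times\R^n)\bigr)
\quad\text{for all compact }J\subset(0,T).
\end{equation}
Then $h=h^*$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1]{J15}, where $p>n+2$ and uniqueness is asserted among the solutions that obey the bound in (i).

\section{Transformation onto the half space}\label{sec:trans}

\subsection{The new coordinates}
Let $h\not\equiv0$ be a $\frac14$-flat function and $\omega=\sqrt h$. Then $\omega$ is Lipschitz on $\R^n$. It increases along every ray that starts in $\{\omega>0\}$ at an angle of at most $\pi/3$ with $e_n$. Hence every vertical line meets $\{\omega>0\}$ in a half line, on which $\omega$ grows from $0$ to $\infty$ with slope between $\frac34$ and $\frac54$. We may therefore define $u$ on $H=\{x=(x',z)\mid z>0\}$ by
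\[
\omega(\phi(x))=z,\qquad \phi(x)=x+u(x)\,e_n .
\]
By the Lipschitz implicit function theorem,
\begin{equation}\label{grad}
\nabla u=-\frac{\nabla\omega-e_n}{\partial_{y_n}\omega}\circ\phi,\qquad
(\nabla\omega)\circ\phi=e_n-\beta(\nabla u),\qquad\text{where }\ \beta(q)=\frac q{1+q_n}.
\end{equation}
So $u$ is Lipschitz on $\hs$, and $\phi:H\to\{\omega>0\}$ is bi-Lipschitz. Conversely, every $u$ with $|\nabla u|\le\frac15$ comes from a $\frac14$-flat function. With the matrix $E(q)$ defined by $E(q)\xi=\xi-\beta(q)\xi_n$, the chain rule reads
\begin{equation}\label{chain}
\nabla_{\!y}=E(\nabla u)\nabla_{\!x},\qquad dy=(1+\partial_zu)\,dx .
\end{equation}

If $h$ depends on time, we do this at each time $t=s$. For $y=\phi_s(x)$ we have $\omega(s,y)=\omega(\sigma,\phi_\sigma(x))$, and therefore
\begin{equation}\label{time}
|\omega(\sigma,y)-\omega(s,y)|\le2\,|u(\sigma,x)-u(s,x)| .
\end{equation}
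If $\omega(\sigma,y)>0$, the two differences may be interchanged in \eqref{time}. Thus $u$ is continuous if and only if $h$ is. If moreover $\partial_s\omega\in L^2_{loc}(P(h))$, then $\partial_tu\in L^2_{loc}$ and
\begin{equation}\label{dt}
\partial_tu\,dx=-\partial_s\omega\,dy .
\end{equation}
Indeed, $\iint u\,\partial_t\psi\,dx\,dt=\iint\partial_s\omega\;\psi(s,y',\omega)\,dy\,ds$ holds for $\psi\in C_c^\infty$ when $\omega$ is smooth, and the general case follows by mollifying $\omega$ locally.

\subsection{The perturbation equation}
We set
\[
\Phi(q)=\beta(q)-\tfrac12|\beta(q)|^2e_n,\qquad M(q)=(1+q_n)\,E(q)^{\mathsf T}E(q).
\]
Both are polynomials in $q$ and $(1+q_n)^{-1}$. We have $\Phi(q)=q+O(|q|^2)$ and $M(q)=I+O(|q|)$.

\begin{defin}
A function $u\in C([0,T)\times\hs)$ with $|\nabla u|\le\frac12$ is an \emph{admissible solution} of \eqref{pe} if $\la x\ra^{-n-2}(|\partial_tu|+|D^2u|)\in L^2(J\times H)$ for all compact $J\subset(0,T)$ and, for almost every $t$,
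\begin{equation}\label{weakpe}
\int_H\Bigl(\partial_tu\,\psi+\cD\Phi(\nabla u)\;\cD\bigl(M(\nabla u)\nabla\psi\bigr)\Bigr)\,z\,dx=0
\end{equation}
for all $\psi\in W^{2,2}\cap W^{1,\infty}$ with compact support in $H$.
\end{defin}

\begin{lemma}\label{lem:trans}
\emph{(a)} Let $h\in C([0,T)\times\R^n)$ be a weak solution satisfying \eqref{tempered}, such that each $h(s)$ is $\frac14$-flat and not identically zero. Then $u$ is an admissible solution.

\emph{(b)} Let $u\in C([0,T)\times\hs)$ solve \eqref{pe} almost everywhere, with $|\nabla u|\le\frac15$ and with $\partial_tu,D^2u,D^3u,D^4u$ locally bounded in $(0,T)\times\hs$. Then $h$ is a weak solution.
\end{lemma}

\begin{proof}
Write $\beta$, $\Phi$, $M$ for their values at $\nabla u$. By \eqref{grad} and \eqref{chain},
\[
\Delta_y\omega=-\nabla\cdot\beta+\beta\cdot\partial_z\beta=-\nabla\cdot\Phi,
\qquad|\nabla_{\!y}\omega|^2=1-2\beta_n+|\beta|^2=1-2\Phi_n .
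\]
Hence $\Delta_yh=2\omega\Delta_y\omega+2|\nabla_{\!y}\omega|^2=2-2\cD\Phi$. Let $\varphi$ be Lipschitz with compact support in $\{h(s)>0\}$, and let $\psi=\varphi\circ\phi$. Then \eqref{chain} and \eqref{dt} give
\begin{equation}\label{both}
\int\partial_sh\,\varphi-h\nabla\Delta h\cdot\nabla\varphi\,dy
=-2\int_Hz\,\partial_tu\,\psi-z^2\,\nabla\cD\Phi\cdot M\nabla\psi\,dx .
\end{equation}

(a) Bi-Lipschitz maps preserve first order Sobolev spaces. So the computation is valid for almost every time, and $|D^2u|\lesssim|D^2\omega|\circ\phi$. Since $\la\phi_t(x)\ra\sim\la x\ra$ uniformly for $t\in J$, the required integrability follows from \eqref{tempered}. The left side of \eqref{both} vanishes by \eqref{weak}. One integration by parts gives \eqref{weakpe}.

(b) By \eqref{time}, $h$ is locally Lipschitz for $s>0$. The right side of \eqref{both} vanishes, so \eqref{tfe} holds almost everywhere in $P(h)$. The spatial derivatives of $\omega$ up to order four are locally bounded up to $\partial P(h)$. Hence the flux, extended by zero, is locally Lipschitz in $y$. Thus \eqref{tfe} holds almost everywhere in $(0,T)\times\R^n$, and \eqref{weak} follows.
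\end{proof}

\section{The linear degenerate equation}\label{sec:lin}

We assume $n\ge2$ and return to $n=1$ at the end of section \ref{sec:nonlin}. The constants in $\lesssim$ and $\sim$ depend only on $n$ and on the number of derivatives involved.

\subsection{Preliminaries}
For $k\in\N_0$ and $\sigma\in\{1,2\}$, let $V^k_\sigma$ be the space of all $u\in W^{k,2}_{loc}(H)$ with
\[
\|u\|_{k,\sigma}^2=\sum_{j\le k}\int_Hz^{j+\sigma}|D^ju|^2\,dx<\infty .
\]
Let $\cS$ be the set of smooth functions on $\hs$ that decrease rapidly together with all their derivatives. It is dense in $V_\sigma^k$: cut off at infinity, replace $u$ by $u(\cdot+\tau e_n)$ with small $\tau>0$, and mollify. We shall use Hardy's inequality $\int_Hz^au^2\le4\int_Hz^{a+2}(\partial_zu)^2$, valid for $a\ge0$ and $u\in\cS$.

The \emph{weight} with center $x_0=(x_0',z_0)\in\hs$ and radius $r\ge\sqrt{1+z_0}$ is the function
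\[
\rho(x)=r^{-\frac{n+4}2}\Bigl\la\frac{x-x_0}r\Bigr\ra^{-n-4}.
\]
Any two weights are comparable, with constants depending on the pair. All estimates written with $\lesssim$ or $\sim$ are uniform in the weight. From $1+z\le r^2+|x-x_0|$ we get
\begin{gather}
\rho^{\mp1}|D^j\rho^{\pm1}|\lesssim(r+|x-x_0|)^{-j}\le(1+z)^{-j/2},\label{w1}\\
\int_Hz\,\bigl(1+z+|x-x_0|^2\bigr)\rho^2\,dx\lesssim1 .\label{w2}
\end{gather}
By \eqref{w1} and the Leibniz rule, $\|\rho u\|^2_{k,\sigma}\sim\sum_{j\le k}\int z^{j+\sigma}\rho^2|D^ju|^2$. Together with Hardy's inequality this gives
\begin{equation}\label{maps}
\|\rho\nabla u\|_{k,2}\lesssim\|\rho u\|_{k+1,1},\qquad
\|\rho F\|_{k,1}+\|\rho\,\cD F\|_{k,1}\lesssim\|\rho F\|_{k+1,2}.
\end{equation}
The same holds with $\rho$ replaced by $1$.

\subsection{Energy estimates}
The operator $A$ is symmetric on $\cS$ with respect to $z\,dx$. The following statement is all the elliptic theory we need.

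\begin{prop}\label{prop:spec}
There is a unitary map $u\mapsto\hat u$ from $V_1^0$ onto $L^2(\R^{n-1}\times\N_0)$ that turns $-A$ into multiplication by $\lambda(\xi,\nu)=2(\nu+1)|\xi|$. For every $k\in\N_0$, the space $V_1^k$ consists exactly of those $u$ for which $|u|_k:=\|(1+\lambda)^{k/2}\hat u\|_{L^2}$ is finite, and $|u|_k\sim\|u\|_{k,1}$.
\end{prop}

Conjugating $A$ with a weight only produces terms of lower order. The Galerkin method therefore gives the next result.

\begin{prop}\label{prop:energy}
Let $k\ge4$ be even and let $\rho$ be a weight. Suppose that $\rho g\in V_1^0$ and that $\rho f\in L^1(0,T;V^0_1)\cap L^2(\tau,T;V_1^{k-4})$ for all $0<\tau<T<\infty$. Then the problem
\[
\partial_tu+A^2u=f,\qquad u(0)=g
\]
has exactly one solution with $\rho u\in C([0,\infty);V_1^0)\cap L^2_{loc}((0,\infty);V_1^4)$. It satisfies
\begin{multline}\label{energy}
\|\rho u\|_{L^\infty(0,2;V^0_1)}+\|\rho u\|_{L^\infty(1,2;V_1^{k-2})}+\|\rho u\|_{L^2(1,2;V_1^k)}\\
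\lesssim\|\rho g\|_{0,1}+\|\rho f\|_{L^1(0,2;V_1^0)}+\|\rho f\|_{L^2(\frac12,2;V_1^{k-4})}.
\end{multline}
\end{prop}

Since any two weights are comparable, neither the hypotheses nor the solution depend on $\rho$.

\subsection{Pointwise estimates}
The weights are normalized so that Sobolev's inequality takes the same form near the boundary and far from it.

\begin{lemma}\label{lem:sob}
Let $m=2n+5$, and let $\rho$ be the weight with center $x_0\in H$ and radius $\sqrt{1+z_0}$. Then
\[
z_0^{j/2}\,|D^jF(x_0)|\lesssim\|\rho F\|_{j+m,2}\qquad\text{for all }j\in\N_0 .
\]
For $j\le3$ the factor $z_0^{j/2}$ may be replaced by $(1+z_0)^{j/2}$.
\end{lemma}

\subsection{The spaces $Z^k$}
For a function $F$ on $(0,\infty)\times H$ and $\mu>0$, put $F_\mu(t,x)=F(\mu^2t,\mu x)$. Let $Z^k$ be the Banach space with norm
\[
\|F\|_{Z^k}=\sup_{\mu,\rho}\Bigl(\|\rho F_\mu\|_{L^2(1,2;V_2^k)}+\|\rho F_\mu\|_{L^\infty(1,2;V_2^{k-2})}\Bigr),
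\]
where the supremum runs over all $\mu>0$ and all weights. By \eqref{w2} it contains the constants. We use the same notation for vector and matrix valued functions.

\begin{lemma}\label{lem:alg}
Let $k\ge4n+14$ and $\cT=\sqrt t\,\nabla\cD$. Then
\begin{enumerate}
\item[(a)] $|D^jF|\lesssim\ell^{-j}\|F\|_{Z^k}$ almost everywhere, for $0\le j\le3$;
\item[(b)] $\|FG\|_{Z^k}\lesssim\|F\|_{Z^k}\|G\|_{Z^k}$;
\item[(c)] $\|\cT F\|_{Z^k}\lesssim\|F\|_{Z^{k+2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $k/2+m\le k-2$. So Lemma \ref{lem:sob} gives, almost everywhere in $(1,2)\times H$,
\[
z^{j/2}|D^jF_\mu|\lesssim\|F\|_{Z^k}\quad(j\le k/2),\qquad
(1+z)^{j/2}|D^jF_\mu|\lesssim\|F\|_{Z^k}\quad(j\le3).
\]
Undoing the scaling in the second bound gives (a). For (b), estimate $z^{j/2}|D^j(F_\mu G_\mu)|$, $j\le k$, by a sum of products $z^{i/2}|D^iF_\mu|\cdot z^{(j-i)/2}|D^{j-i}G_\mu|$. In each product, apply the first bound to the factor with fewer derivatives. Part (c) follows from \eqref{maps} and $(\cT F)_\mu=\cT(F_\mu)$.
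\end{proof}

To a pair $G=(G_0,G_1)$, consisting of a function and a vector field, we attach the forcing term
\[
f_G=t^{-1/2}(G_0+\cD G_1).
\]
Since $1+z/\ell\lesssim\ell/\sqrt t$, Lemma \ref{lem:alg}(a) shows that, for $k\ge4n+14$,
\begin{equation}\label{fG}
|f_G|\lesssim\|G\|_{Z^k}\;\ell/t .
\end{equation}
For the rest of this section and in section \ref{sec:main} we fix $k=4n+17$.

\begin{prop}\label{prop:lin}
Let $g$ be Lipschitz and $G\in Z^{k-2}$. Then Proposition \ref{prop:energy} applies with $f=f_G$. The solution $u=S(g,G)$ is continuous on $[0,\infty)\times\hs$, and
\[
\|\nabla u\|_{Z^k}\lesssim\|\nabla g\|_{L^\infty}+\|G\|_{Z^{k-2}} .
\]
For fixed $(t,x)$, the map $G\mapsto S(0,G)(t,x)$ is a bounded linear functional.
\end{prop}

\begin{proof}
Let $\rho$ be a weight with center $x_0$. By \eqref{w2} and \eqref{fG},
\[
\|\rho\,(g-g(x_0))\|_{0,1}\lesssim\|\nabla g\|_{L^\infty},\qquad
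\|\rho f_G(t)\|_{0,1}\lesssim(t^{-1/2}+t^{-3/4})\,\|G\|_{Z^{k-2}} .
\]
By \eqref{maps},
\[
\|\rho f_G\|_{L^2(\frac12,2;V_1^{k-3})}\lesssim\|\rho G\|_{L^2(\frac12,2;V_2^{k-2})}\lesssim\|G\|_{Z^{k-2}} .
\]
In the last step we took $\mu=1$ and $\mu=1/\sqrt2$, and used that $\rho(\cdot/\sqrt2)$ is a fixed multiple of a weight. Other values of $\mu$ show that the corresponding norm over any compact interval in $(0,\infty)$ is finite. So Proposition \ref{prop:energy} applies, with the even index $k+1$. Constants solve the homogeneous equation. We may therefore use \eqref{energy} for $u-g(x_0)$, and \eqref{maps} gives
\[
\|\rho\nabla u\|_{L^2(1,2;V_2^k)}+\|\rho\nabla u\|_{L^\infty(1,2;V_2^{k-2})}\lesssim\|\nabla g\|_{L^\infty}+\|G\|_{Z^{k-2}} .
\]
By uniqueness, $\mu^{-1}u_\mu=S(\mu^{-1}g(\mu\,\cdot),G_\mu)$. The gradient of this function is $(\nabla u)_\mu$, and the rescaled data have the same norms as $g$ and $G$. This proves the estimate.

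In particular $\nabla u$ is bounded. As $u$ is continuous in time with values in $L^2_{loc}(H)$, it is continuous on $[0,\infty)\times\hs$. Finally, for $t\le2$ the value $u(t,x)$ is controlled by $\|\rho u(t)\|_{0,1}+\|\nabla u\|_{L^\infty}$. So the last claim follows from \eqref{energy} and scaling.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The nonlinear problem}\label{sec:nonlin}
With a view to analyticity we solve a family of equations,
\begin{equation}\label{peab}
\partial_tu+a\,\cD\bigl(M(\nabla u)\nabla\cD\Phi(\nabla u)\bigr)=\frac{b\cdot\nabla'u}{2\sqrt t},\qquad u(0)=g ,
\end{equation}
where $\nabla'=\nabla_{\!x'}$. For $(a,b)=(1,0)$ this is \eqref{pe}.

\begin{thm}\label{thm:exist}
There are $\gamma,\eps_1>0$ such that the following holds if $\|\nabla g\|_{L^\infty}\le\eps_1$. For all $(a,b)\in\R\times\R^{n-1}$ with $|a-1|+|b|<\gamma$, problem \eqref{peab} has a solution $u=u^{a,b}\in C([0,\infty)\times\hs)$ with
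\begin{equation}\label{bounds}
\frac t\ell\,|\partial_tu|+\sum_{j=1}^4\ell^{\,j-1}|D^ju|\lesssim\|\nabla g\|_{L^\infty}\qquad\text{almost everywhere.}
\end{equation}
For each $(t,x)$, the value $u^{a,b}(t,x)$ is an analytic function of $(a,b)$.
\end{thm}

\begin{proof}
We allow complex valued functions and $(a,b)\in\C^n$. For a vector field $U=(U',U_n)$ put
\[
G_{a,b}(U)=\bigl(\tfrac12\,b\cdot U',\ \cT U-a\,M(U)\,\cT\Phi(U)\bigr).
\]
Then \eqref{peab} reads $\partial_tu+A^2u=f_G$ with $G=G_{a,b}(\nabla u)$. By Lemma \ref{lem:alg}(b), the power series of $\Phi(U)$ and $M(U)$ converge in $Z^k$ for small $U$. By parts (b) and (c), $G_{a,b}(U)\in Z^{k-2}$ is a holomorphic function of $(a,b,U)$ near $(1,0,0)$. It vanishes for $U=0$, and its derivative in $U$ vanishes at $(1,0,0)$.

By Proposition \ref{prop:lin} we can therefore choose first $\gamma$ and then $\eps_1$ so that
\[
U\mapsto\nabla S\bigl(g,G_{a,b}(U)\bigr)
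\]
maps the ball $\|U\|_{Z^k}\le\gamma$ into itself with Lipschitz constant $\frac12$. Its fixed point satisfies $\|U\|_{Z^k}\le2\|\nabla S(g,0)\|_{Z^k}\lesssim\|\nabla g\|_{L^\infty}$. It is the uniform limit of the iterates starting at $0$. Hence it is holomorphic in $(a,b)$, and real for real $(a,b)$.

Put $u^{a,b}=S(g,G_{a,b}(U))$, so that $\nabla u^{a,b}=U$. The spatial bounds in \eqref{bounds} follow from Lemma \ref{lem:alg}(a). The bound for $\partial_tu$ follows from \eqref{fG}, because $\partial_tu=f_G$ with $G=G_{a,b}(U)-(0,\cT U)$. Analyticity follows from the last claim of Proposition \ref{prop:lin}.
\end{proof}

We write $u^*=u^{1,0}$. For small $\eps_1$, the bounds \eqref{bounds} and two integrations by parts show that $u^*$ is an admissible solution. Integrating the bound for $\partial_tu^*$ gives
\begin{equation}\label{initial}
|u^*(t,x)-g(x)|\lesssim\ell(t,z).
\end{equation}

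\begin{prop}\label{prop:unique}
There is $\delta_1\in(0,\frac15]$ such that, after decreasing $\eps_1$, every admissible solution on $[0,T)$ with $u(0)=g$ and $|\nabla u|\le\delta_1$ coincides with $u^*$.
\end{prop}

\begin{prop}\label{prop:analytic}
If $\eps_1$ is small enough, then $u^*(t,x',z)$ is analytic in $(t,x')\in(0,\infty)\times\R^{n-1}$ for every $z\ge0$.
\end{prop}

\begin{proof}
The function $u^{a,b}(t/a,\,x'-b\sqrt{t/a},\,z)$ solves \eqref{pe} with initial value $g$. By \eqref{bounds} it is admissible and its gradient is at most $\delta_1$. So it equals $u^*$. In other words,
\[
u^*(at,\,x'+b\sqrt t,\,z)=u^{a,b}(t,x',z),
\]
and the right side is analytic in $(a,b)$.
\end{proof}

The results for $u^*$ extend to $n=1$. Indeed, an admissible solution for $n=1$ becomes one for $n=2$ when a dummy tangential variable is added. Conversely, if $n=2$ and $g$ does not depend on $x_1$, then neither does $u^*$, by Proposition \ref{prop:unique}.

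\subsection{Proof of Theorem \ref{main}}
Let $g$ correspond to $h_0$ as in section \ref{sec:trans}. Then $\|\nabla g\|_{L^\infty}\le2\eps$ by \eqref{grad}. We take $\delta=\delta_1/2$ and $\eps_0$ small.

\medskip\noindent\textit{Existence.}
By Lemma \ref{lem:trans}(b), $u^*$ defines a weak solution $h^*=\omega^2$ with initial value $h_0$. By \eqref{grad} and \eqref{chain}, the derivative $D_y^{j+1}\omega$, $1\le j\le3$, is a sum of products $D^{j_1}\nabla u^*\cdots D^{j_i}\nabla u^*$ with $j_1+\dots+j_i=j$ and with bounded coefficients. So \eqref{bounds} and \eqref{dt} give
\begin{equation}\label{pointwise}
|\nabla\omega-e_n|+\frac s{\ell(s,\omega)}\,|\partial_s\omega|+\sum_{j=2}^4\ell(s,\omega)^{j-1}|D^j\omega|\lesssim\eps\qquad\text{in }P(h^*).
\end{equation}
Let $(\sigma,\eta)\in Q(s,y)$, $z=\omega(s,y)$ and $\tilde z=\omega(\sigma,\eta)$. Then $|\tilde z-z|\lesssim\ell(s,z)$. This is immediate if positions are measured in the new coordinates, and it follows from \eqref{time} and \eqref{initial} otherwise. Since $\ell(s,\tilde z)^2-\ell(s,z)^2=\sqrt s\,(\tilde z-z)$, we get $|\ell(s,\tilde z)-\ell(s,z)|\lesssim\sqrt s$. Both lengths are at least $\sqrt s$. Hence
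\[
\ell(\sigma,\tilde z)\sim\ell(s,z)\sim R(R+\sqrt z)\qquad\text{and}\qquad\tilde z\lesssim(R+\sqrt z)^2 .
\]
Inserting \eqref{pointwise} into the definition of the seminorm now gives $[\omega]_{X_p^1}\lesssim\eps$.

\medskip\noindent\textit{Analyticity.}
The set $\{h^*=\lambda\}$ is the graph $y_n=\sqrt\lambda+u^*(s,y',\sqrt\lambda)$, and the interface is the same graph with $\lambda=0$. So (ii) follows from Proposition \ref{prop:analytic}.

\medskip\noindent\textit{Uniqueness.}
Let $h=\omega^2$ now be as in (iii). Each $h(s)$ is $\delta$-flat. The functions $\omega(s)$ are thus uniformly Lipschitz, and so $h$ is continuous up to $s=0$. We may assume that no $h(s)$ vanishes identically. Otherwise we argue up to the first such time $T_1>0$, and continuity gives the contradiction $h^*(T_1)\equiv0$. If \eqref{tempered} holds, then Lemma \ref{lem:trans}(a) and Proposition \ref{prop:unique} yield $h=h^*$.

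It remains to derive \eqref{tempered} from $[\omega]_{X_p^1}<\infty$. Here constants may depend on $h$ and on the compact interval $J$. For $s\in J$ we have $C^{-1}\le\ell(s,\omega(s,y))^2\le C\la y\ra$. So H\"older's inequality gives
\[
\int_{Q(s,y)}|\partial_s\omega|^2+|D^2\omega|^2\le C\ell^{\,n+2}\le C\la y\ra^{\frac n2+1}.
\]
Divide $J\times\R^n$ into small congruent boxes, in the coordinates in which positions are measured. If $(s,y)\in P(h)$ lies in a box, then $Q(s,y)$ contains all points of $P(h)$ in that box up to time $s$. Letting $s$ approach its supremum over such points, we obtain the same bound for the integral over all of $P(h)$ in the box. These bounds, multiplied by $\la y\ra^{-2n-4}$, are summable over the boxes. This proves \eqref{tempered}. \qed

\section{The proofs}\label{sec:proofs}

It remains to prove Propositions \ref{prop:spec} and \ref{prop:energy}, Lemma \ref{lem:sob} and Proposition \ref{prop:unique}.

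\begin{proof}[Proof of Proposition \ref{prop:spec}]
The Laguerre polynomials $L_\nu=L_\nu^{(1)}$, $\nu\in\N_0$, solve $\zeta L_\nu''+(2-\zeta)L_\nu'+\nu L_\nu=0$. They form an orthogonal basis of $L^2(\R_+,\zeta e^{-\zeta}d\zeta)$, with squared norms $\nu+1$; see \cite[\S\S5.1, 5.7]{Sz}. Hence, for $\xi\in\R^{n-1}\setminus\{0\}$, the functions
\[
\varphi_\nu(\xi,z)=\frac{2|\xi|}{\sqrt{\nu+1}}\,e^{-|\xi|z}L_\nu(2|\xi|z)
\]
form an orthonormal basis of $L^2(\R_+,z\,dz)$, and $(z\partial_z^2+2\partial_z-z|\xi|^2)\varphi_\nu=-\lambda\varphi_\nu$. Let $\hat u(\xi,\nu)$ be the coefficients, in this basis, of the Fourier transform of $u$ in $x'$. This map is unitary. For $u\in\cS$ we have $\widehat{Au}=-\lambda\hat u$ and $\widehat{\nabla'u}=i\xi\hat u$.

For real $u,v\in\cS$ put $(u,v)_j=\int_Hz^{j+1}D^ju:D^jv\,dx$, where the colon denotes the sum over all ordered $j$-tuples of indices. We claim that
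\begin{equation}\label{recursion}
(u,v)_{j+1}=-(Au,v)_j+j(j+1)\,(\nabla'u,\nabla'v)_{j-1},
\end{equation}
where the last term is absent for $j=0$. Write $U=D^{j-1}u$ and $W=D^{j-1}v$. Integration by parts and the Leibniz rule give, respectively,
\begin{align*}
(u,v)_{j+1}&=-\int z^{j+1}\bigl(z\Delta+(j+2)\partial_z\bigr)D^ju:D^jv,\\
(Au,v)_j&=\int z^{j+1}\bigl(z\Delta+2\partial_z\bigr)D^ju:D^jv+j\int z^{j+1}\Delta U:\partial_zW .
\end{align*}
The sum of these two lines is $j\int z^{j+1}(\Delta U:\partial_zW-\partial_z\nabla U:\nabla W)$. Here the terms $\partial_z^2U:\partial_zW$ cancel. After an integration by parts in $x'$, what remains is
\[
-j\int z^{j+1}\,\partial_z(\nabla'U:\nabla'W)=j(j+1)\int z^j\,\nabla'U:\nabla'W .
\]
This proves \eqref{recursion}.

By induction, $(u,v)_j=\sum_\nu\int p_j\,\hat u\,\overline{\hat v}\,d\xi$, where $p_0=1$ and $p_{j+1}=\lambda p_j+j(j+1)|\xi|^2p_{j-1}$. Since $|\xi|\le\lambda$, we have $p_j\sim\lambda^j$. Hence $|u|_k\sim\|u\|_{k,1}$ on $\cS$. Now $\cS$ is dense in $V_1^k$. It is also dense in $\{u\mid|u|_k<\infty\}$, because it contains every $u$ with $\hat u\in C_c^\infty((\R^{n-1}\setminus\{0\})\times\N_0)$. So the two spaces coincide.
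\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Write $\rho^{\pm1}A\rho^{\mp1}=A+B_\pm$. With $\Gamma_\pm=\rho^{\pm1}\nabla\rho^{\mp1}$ we have
\[
B_\pm w=2z\,\Gamma_\pm\cdot\nabla w+\rho^{\pm1}(A\rho^{\mp1})\,w .
\]
By \eqref{w1}, $|D^i(z\Gamma_\pm)|\lesssim z^{(1-i)/2}$ and $|D^i(\rho^{\pm1}A\rho^{\mp1})|\lesssim z^{-i/2}$. Hence $|B_\pm w|_j\lesssim|w|_{j+1}$ for all $j\in\N_0$.

Let $\la\cdot,\cdot\ra_j$ be the inner product belonging to $|\cdot|_j$. Since $|(1-A)w|_j=|w|_{j+2}$ and $|w|_{j+1}^2\le|w|_j|w|_{j+2}$, we obtain
\begin{equation}\label{garding0}
\la(A+B_+)w,(A+B_-)w\ra_0\ge|w|_2^2-C|w|_1|w|_2\ge\tfrac12|w|_2^2-C|w|_0^2\qquad\text{for }w\in V_1^2 .
\end{equation}
Similarly, for even $j\ge0$ and $w\in V_1^{j+4}$,
\begin{equation}\label{garding}
\la(A+B_+)^2w,w\ra_j\ge\tfrac12|w|_{j+2}^2-C|w|_j^2 .
\end{equation}
For $j=0$ this is \eqref{garding0}, by the symmetry of $A$. For $j\ge2$ it holds because $(A+B_+)^2-(1-A)^2$ is bounded from $V_1^{j+1}$ to $V_1^{j-2}$, and $|\la v,w\ra_j|\le|v|_{j-2}|w|_{j+2}$.

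The function $w=\rho u$ has to solve $\partial_tw+(A+B_+)^2w=\rho f$. Let $\Pi_N$ be the projection that multiplies $\hat w$ by the indicator function of $\{\lambda\le N\}$. It is orthogonal for every $\la\cdot,\cdot\ra_j$. The problem
\[
\partial_tw_N+\Pi_N(A+B_+)^2w_N=\Pi_N(\rho f),\qquad w_N(0)=\Pi_N(\rho g)
\]
is a linear ordinary differential equation in $\Pi_NV_1^0$ with a bounded operator. By \eqref{garding}, its solution satisfies
\begin{equation}\label{ode}
\frac d{dt}|w_N|_j^2+|w_N|_{j+2}^2\le C|w_N|_j^2+2\la\rho f,w_N\ra_j .
\end{equation}
Let $K$ denote the right side of \eqref{energy}. For $j=0$, Gronwall's lemma gives
\begin{equation}\label{basic}
|w_N(t)|_0\le e^{Ct}\Bigl(|\rho g|_0+\int_0^t|\rho f|_0\Bigr),\qquad\int_0^2|w_N|_2^2\,dt\lesssim K^2 .
\end{equation}
For $j=2,4,\dots,k-2$ we bound the last term in \eqref{ode} by $\frac12|w_N|_{j+2}^2+2|\rho f|_{j-2}^2$. We then multiply by $\theta^{j/2}$, where $\theta=t-\frac12$, and integrate:
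\[
\sup_{[\frac12,2]}\theta^{\frac j2}|w_N|_j^2+\int_{1/2}^2\theta^{\frac j2}|w_N|_{j+2}^2\,dt
\lesssim\int_{1/2}^2\theta^{\frac{j-2}2}|w_N|_j^2\,dt+K^2 .
\]
By induction on $j$, the left side is $\lesssim K^2$. This is \eqref{energy} for $w_N$. The same argument gives bounds independent of $N$ on every interval $[\tau,T]\subset(0,\infty)$.

A weak limit $w$ of a subsequence solves the equation and obeys \eqref{energy} and \eqref{basic}. By the equation, it is continuous in $V_1^0$ for $t>0$ and tends weakly to $\rho g$ as $t\to0$. The convergence is strong by the first bound in \eqref{basic}. Finally, the difference of two solutions satisfies \eqref{ode} with $j=0$ and $f=0$, and so it vanishes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sob}]
Let $r=\sqrt{1+z_0}$. Consider the cone $\Sigma\subset H$ of all points $x=x_0+r\vartheta\zeta$ with $0\le\vartheta\le1$, $|\zeta|=1$ and $\zeta_n\ge\frac12$. We may assume that $F$ is smooth on $\Sigma$. Fix a smooth function $\chi$ that equals $1$ near $0$ and $0$ near $1$. Apply Taylor's formula of order $m$ at $\vartheta=1$ to $\chi(\vartheta)D^jF(x_0+r\vartheta\zeta)$, and average over $\zeta$. This gives
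\[
|D^jF(x_0)|\lesssim r^{-n-2}\sum_{i\le m}\int_\Sigma\vartheta^{m-n}r^{i+2}\,|D^{i+j}F|\,dx .
\]
On $\Sigma$ we have $z\ge z_0+\frac12r\vartheta\ge\frac12\vartheta r^2$. Hence $\vartheta^{m-n}r^d\le(2z)^{d/2}$ for $0\le d\le2(m-n)=m+5$. Taking $d=i+2$ and using $z_0\le z$, we find
\[
z_0^{j/2}|D^jF(x_0)|\lesssim r^{-n-2}\sum_{i\le m}\int_\Sigma z^{\frac{i+j+2}2}|D^{i+j}F|\,dx .
\]
If $j\le3$, the choice $d=i+j+2$ gives the same bound for $r^j|D^jF(x_0)|$. Since $|\Sigma|\sim r^n$ and $\rho\sim r^{-(n+4)/2}$ on $\Sigma$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
We may assume that $T<\infty$ and that $u$ is continuous up to $t=T$. For $0<\tau\le1$ we compare $u$ with the shifted solution $\bar u(t)=u^*(t+\tau)$. Put $w=u-\bar u$ and $\kappa=(t+\tau)^{-1/4}$. If $\eps_1$ is small in terms of $\delta_1$, then \eqref{bounds} gives
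\begin{equation}\label{ubar}
|\nabla\bar u|\le\delta_1,\qquad z|D^2\bar u|\le\delta_1\kappa\sqrt z .
\end{equation}
Let $\rho$ be a weight with center $0$ and with radius $r$ so large that $|w(t,0)|\le\delta_1r$ for all $t$ and $\tau$. Then $|w|\le2\delta_1(r+|x|)$. Put $v=\rho w$ and $\psi=\rho^2w$. By \eqref{w1},
\begin{equation}\label{psi}
|\nabla\psi|\lesssim\delta_1\rho^2 .
\end{equation}

\medskip\noindent\textit{The test function.}
We may use $\psi$ in \eqref{weakpe}, both for $u$ and for $\bar u$. To see this, take cut-off functions $\chi_i\in C_c^\infty(H)$ with $|D^j\chi_i|\lesssim z^{-j}$ that are eventually equal to $1$ on each compact subset of $H$. For the test functions $\chi_i\psi$, the integrands in \eqref{weakpe}, including the factor $z$, are bounded by a multiple of
\[
\la x\ra^3\rho^2\bigl(1+|\partial_tu|+|\partial_t\bar u|+|D^2u|+|D^2\bar u|\bigr)^2 .
\]
This is integrable for almost every $t$, so dominated convergence applies.

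Write $q=\nabla u$, $\bar q=\nabla\bar u$ and $\Psi(q)=\Phi(q)-q$. Subtracting the two identities, we get
\begin{equation}\label{diff}
\frac12\frac d{dt}|v|_0^2+\int_H\bigl((Aw+E_1)(A\psi+E_2)+E_3\bigr)\,z\,dx=0,
\end{equation}
where
\[
E_1=\cD\bigl(\Psi(q)-\Psi(\bar q)\bigr),\quad
E_2=\cD\bigl((M(q)-I)\nabla\psi\bigr),\quad
E_3=\cD\Phi(\bar q)\;\cD\bigl((M(q)-M(\bar q))\nabla\psi\bigr).
\]

\medskip\noindent\textit{The error terms.}
Let $N[f]=z|D^2f|+(1+\kappa\sqrt z)|\nabla f|$. We use \eqref{ubar}, \eqref{psi}, the bound $|\Psi'(q)|+|M(q)-I|\lesssim\delta_1$, and the identity
\[
\nabla\bigl(F(q)-F(\bar q)\bigr)=F'(q)D^2w+\bigl(F'(q)-F'(\bar q)\bigr)D^2\bar u
\]
for $F=\Psi$ and $F=M$. They give
\begin{align*}
|E_1|&\lesssim\delta_1N[w],\\
|E_2|&\lesssim\delta_1N[\psi]+z\bigl(|D^2\bar u|+|D^2w|\bigr)|\nabla\psi|\lesssim\delta_1\bigl(N[\psi]+\rho^2N[w]\bigr),\\
|E_3|&\lesssim\delta_1(1+\kappa\sqrt z)\bigl(|\nabla w|\,N[\psi]+N[w]\,|\nabla\psi|\bigr)\lesssim\delta_1N[w]\,N[\psi].
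\end{align*}
Moreover $|Af|\lesssim N[f]$. Since the weight is centered at $0$, the first inequality in \eqref{w1} shows that
\[
\rho N[w]+\rho^{-1}N[\psi]\lesssim\Theta:=N[v]+(1+\kappa)|v| .
\]
So the bracket in \eqref{diff} differs from $Aw\,A\psi$ by at most $C\delta_1\Theta^2$. By Hardy's inequality and Proposition \ref{prop:spec},
\[
\int_H\Theta^2z\,dx\lesssim|v|_2^2+\kappa^2|v|_1^2\lesssim|v|_2^2+\kappa^4|v|_0^2 .
\]

\medskip\noindent\textit{Conclusion.}
The main term $\int Aw\,A\psi\,z\,dx=\la(A+B_+)v,(A+B_-)v\ra_0$ is bounded below by \eqref{garding0}. If $\delta_1=\delta_1(n)$ is small, \eqref{diff} therefore implies
\[
\frac d{dt}|v|_0^2\le\Bigl(C+\frac1{4(t+\tau)}\Bigr)|v|_0^2 .
\]
By dominated convergence, $|v(t)|_0$ is continuous at $t=0$. By \eqref{initial} and \eqref{w2}, we have $|v(0)|_0^2=|\rho\,(g-u^*(\tau))|_0^2\lesssim\tau^{1/2}$. Gronwall's lemma now yields
\[
\bigl|\rho\,\bigl(u(t)-u^*(t+\tau)\bigr)\bigr|_0^2\lesssim e^{Ct}\Bigl(\frac{t+\tau}\tau\Bigr)^{1/4}\tau^{1/2}.
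\]
Letting $\tau\to0$, we obtain $u=u^*$.
\end{proof}

\end{document}
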